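\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the strong normal subgroup theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader, Gelander and Levit proved that all confined subgroups of a higher rank irreducible lattice have finite index. We give a short proof of their theorem, valid over all local fields of characteristic zero. It is built on an elementary density lemma for confined subgroups, which yields both the amenability half and the spectral gap half of the statement. It requires no arithmeticity, no factor theorem, no charmenability and no automorphic or local spectral gap. Along the way we reprove their spectral gap theorem for actions of products.
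\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be a countable group and $F \subset \Gamma \setminus \{e\}$ a finite set. We say that a subgroup $\Lambda \le \Gamma$ is \emph{$F$-confined} if each of its conjugates meets $F$, and \emph{confined} if this happens for some $F$. Our purpose is to give a simple proof of the following result of Bader, Gelander and Levit \cite[Theorem 1.1]{BGL}.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be an irreducible lattice in a connected center-free semisimple Lie group $G$ with $\rank_{\R}(G) \ge 2$. If $\Lambda \le \Gamma$ is confined then $[\Gamma : \Lambda] < \infty$.
\end{theorem}

The case where $\Lambda$ is normal is the normal subgroup theorem of Margulis \cite[Chapter IV]{Margulis}. We do not assume that case. As in \cite{BGL}, there is a consequence for \emph{uniformly recurrent subgroups}, that is, minimal closed conjugation invariant sets of subgroups of $\Gamma$.

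\begin{cor}
\label{cor:URS}
Every uniformly recurrent subgroup of such a lattice, other than $\{\{e\}\}$, is the conjugacy class of a subgroup of finite index.
\end{cor}

We prove both statements in the full generality of \cite[Theorem 8.4]{BGL}, which allows $p$-adic factors. See Theorem \ref{thm:general}.

In the presence of a factor with property (T), Theorem \ref{thm:main} goes back to \cite{BH,BBHP,FG}. The general proof in \cite{BGL} first produces an invariant random subgroup, using arithmeticity and charmenability \cite{BBHP,BBH}. It then combines a spectral gap theorem for products with Clozel's theorem \cite{Clozel}, results on stationary random subgroups, and the factor theorems behind \cite{SZ,BS}. Recently Machado and Yifrach \cite{MY} proved the Stuck--Zimmer conjecture for irreducible lattices in real groups; the non-uniform case had been settled in \cite{DGGHL}. Together with charmenability, this gives another proof of Theorem \ref{thm:main}. It relies on arithmeticity, on the co-amenability theorem of \cite{HT} and on the local spectral gap theorem of \cite{BISG}.

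The proof below uses none of these results. The classical facts it does use are listed in \S\ref{sec:prelim}. Confinement is exploited through the following observation (Lemma \ref{lem:density}).
\begin{quote}
\emph{If a closed subgroup $H \le G$ contains a confined subgroup of $\Gamma$, and $\Gamma H$ is dense in $G$, then $H = G$.}
\end{quote}
We apply it in two ways. First we take $H$ to be the symmetry group of a Birkhoff average along a singular element. This shows in one page that confined subgroups are co-amenable. Next we take $H$ to contain a factor of $G$. This shows that confined subgroups have dense projections, which is the input needed for a spectral gap theorem of the following kind.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{BGL}}]
\label{thm:gap intro}
Let $G = G_1 \times G_2$ be compactly generated, locally compact and second countable, where the abelianization of $G_2$ is compact. Let $G$ act on a standard $\sigma$-finite measure space $X$, preserving the measure. Suppose that almost every stabilizer belongs to a fixed Chabauty closed set of subgroups, all of which project densely to $G_2$. Then $G$ has spectral gap on the orthogonal complement of $L^2(X)^{G_2}$ in $L^2(X)$.
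\end{theorem}

Several ideas are borrowed. The division into two halves is due to Margulis. Our \S\ref{sec:gap} is a streamlined form of \cite[\S\S3--4]{BGL}, which develops \cite[\S IV.3]{Margulis}. The normalized coboundaries used there are in the spirit of Shalom \cite{Shalom}, and the maximal estimate \eqref{eq:second} also appears in \cite[\S2]{MY}. In \S\ref{sec:invariant}, averaging along a singular element and applying Mautner's lemma is the opening move of Nevo and Zimmer \cite{NZ}, and the suspension is used as in \cite{BRW}. The density lemma replaces the subsequent construction of a projective factor. Its first step is close to \cite[Lemma 3.11]{LBMB}. The argument of \S\ref{sec:cusp} ends with Furstenberg's proof of Borel density \cite{Furstenberg}. What we believe to be new is the density lemma with its two applications, and the soft treatment of the cusps.

We do not treat the results of \cite{BGL} on discrete subgroups that are not contained in a lattice. Nor does our method recover the theorem of \cite{MY}, since an invariant random subgroup need not be confined.

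\subsection*{Structure of the paper}
Notation and background are collected in \S\ref{sec:prelim}. In \S\ref{sec:gap} we prove a spectral gap criterion and deduce Theorem \ref{thm:gap intro}. In \S\ref{sec:cusp} we rule out escape of mass; this section can be skipped for uniform lattices. The density lemma is proved in \S\ref{sec:density} and co-amenability in \S\ref{sec:invariant}. Theorem \ref{thm:main} and Corollary \ref{cor:URS} are deduced in \S\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Standard semisimple groups}
We use the terminology of \cite[\S5]{BGL}. A \emph{standard simple group} is a group $M = \mathbf{M}(k)^+$, where $k$ is a local field of characteristic zero and $\mathbf{M}$ is a connected, adjoint, absolutely simple and $k$-isotropic algebraic group. Such a group is compactly generated, abstractly simple, Zariski dense in $\mathbf{M}$ and open of finite index in $\mathbf{M}(k)$. Its adjoint representation is faithful, and it is connected when $k$ is Archimedean \cite[\S\S I.1.5, I.2.3]{Margulis}. We need two further facts.
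\begin{itemize}
\item (Tits) If $k$ is non-Archimedean then every proper open subgroup of $M$ is compact \cite{Prasad}.
\item (Kazhdan) If $\rank_k \mathbf{M} \ge 2$ then $M$ has property (T) \cite[\S1.6]{BHV}.
\end{itemize}
A \emph{standard semisimple group} $G$ is a finite product of standard simple groups, and $\rank(G)$ is the sum of their ranks.

\subsection*{Parabolic subgroups}
For the following see \cite{BT} and \cite[Chapter I and \S IV.2]{Margulis}. Fix a minimal parabolic subgroup $P \le G$. It is amenable. It lies in exactly $\rank(G)$ maximal parabolic subgroups, and any two of these generate $G$. Each such maximal parabolic subgroup $Q$ contains all simple factors but one, say $M$, and every simple factor arises in this way.

Associated with $Q$ is an element $s = \chi(t) \in P \cap M$, where $\chi$ is a non-trivial $k$-cocharacter of $\mathbf{M}$ and $|t| < 1$, with the following properties. Put
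\[
L = Z_G(s), \qquad V = \{g : s^n g s^{-n} \to e\}, \qquad \overline{V} = \{g : s^{-n} g s^{n} \to e\},
\]
the limits being taken as $n \to +\infty$. Then $V \le P$ and $Q = VL$, and $s^n g s^{-n} \to \infty$ for every $g \notin Q$. The groups $V$ and $\overline{V}$ generate $M$. The product map $V \times L \times \overline{V} \to G$ is a homeomorphism onto an open conull set and respects the Haar measure classes.

Recall \emph{Mautner's lemma}: in a unitary representation, a vector $\xi$ fixed by $s$ is fixed by every $v \in V$, because $\|v\xi - \xi\| = \|s^n v s^{-n}\xi - \xi\| \to 0$. The same applies to $\overline{V}$.

\subsection*{Irreducible lattices}
A lattice $\Gamma \le G$ is \emph{irreducible} if $\Gamma M$ is dense in $G$ for each simple factor $M$. This has two standard consequences.
\begin{enumerate}
\item[(I1)] \emph{A non-trivial element of $\Gamma$ has a non-trivial component in each simple factor $M$.} Indeed, the kernel of $\Gamma \to M$ is discrete and normalized by $\Gamma M$, hence normal in $G$, hence trivial.
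\item[(I2)] \emph{For $s$ as above, $\Gamma g \langle s \rangle$ is dense in $G$ for almost every $g$.} Indeed, an $s$-invariant function in $L^2(\Gamma \bs G)$ is $M$-invariant by Mautner's lemma, hence constant. So $s$ acts ergodically on $\Gamma \bs G$.
\end{enumerate}
We also use two classical theorems \cite[Theorems 1.12 and 8.16]{Raghunathan}.
\begin{itemize}
\item (Compactness criterion) For each identity neighborhood $U \subset G$, the set of points $\Gamma g$ with $g^{-1}\Gamma g \cap U = \{e\}$ is relatively compact in $\Gamma \bs G$.
\item (Zassenhaus) A connected real Lie group has an identity neighborhood whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.
\end{itemize}

\subsection*{Unitary representations}
Let $G$ be any locally compact second countable group, with left Haar measure $\mathrm{d}k$. We let $G$ act on spaces from the right, and write $G_x$ for the stabilizer of $x$. For a measure preserving action on $X$, the Koopman representation is $(gw)(x) = w(xg)$. For $\varphi \in L^1(G)$ set
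\[
\rho(\varphi) w = \int_G \varphi(k)\, kw \dd k, \qquad (\tau_g\varphi)(k) = \varphi(g^{-1}k),
\]
so that $g\rho(\varphi) = \rho(\tau_g \varphi)$. A \emph{density} is a non-negative function in $C_c(G)$ with integral one. It is \emph{symmetric} if the corresponding measure is invariant under inversion, in which case it acts as a self-adjoint contraction. For $E \subset X$ we write $\|w\|_E$ for the norm of $w$ in $L^2(E)$.

A sequence of vectors $w_n$ is \emph{asymptotically $G$-invariant} if it is bounded and $\|gw_n - w_n\| \to 0$ uniformly on compact subsets of $G$. We do not require $\|w_n\|$ to stay away from zero. A representation has \emph{spectral gap} if it contains no asymptotically $G$-invariant sequence of unit vectors.

\section{Koopman representations of product groups}
\label{sec:gap}

In this section $G = G_1 \times G_2$ is compactly generated, locally compact and second countable, and $X$ is a standard Borel $G$-space with a $\sigma$-finite invariant measure.

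\begin{defn}
A Borel set $E \subset X$ is \emph{admissible} if for every non-empty open set $O \subset G_2$ there is a compact set $D \subset G_1$ such that $G_x$ meets $D \times O$ for almost every $x \in E$.
\end{defn}

\begin{theorem}
\label{thm:gap}
Assume that $G_2$ has no non-zero continuous homomorphism to $\R$, and that the following holds.
\begin{itemize}
\item[$(*)$] For every asymptotically $G_1$-invariant sequence $w_n \in L^2(X)$ and every $\eps > 0$ there is an admissible set $E$ with $\limsup_n \|w_n\|_{X \setminus E} \le \eps$.
\end{itemize}
Then $G$ has spectral gap on the orthogonal complement $\cH$ of $L^2(X)^{G_2}$.
\end{theorem}

We first show that, after smoothing, asymptotic invariance passes from $G_1$ to $G_2$.

\begin{lemma}
\label{lem:transfer}
Assume $(*)$. Let $w_n \in L^2(X)$ be asymptotically $G_1$-invariant and let $\varphi_2$ be a density on $G_2$. Then $\|(g-1)\rho(\varphi_2)w_n\| \to 0$ for every $g \in G_2$.
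\end{lemma}

\begin{proof}
We may assume that $\|w_n\| \le 1$. Choose a density $\varphi_1$ on $G_1$ and put
\[
\varphi = \varphi_1 \otimes \varphi_2, \qquad w_n' = \rho(\varphi_2)w_n, \qquad u_n = \rho(\varphi)w_n = \rho(\varphi_1)w_n'.
\]
The sequence $w_n'$ is asymptotically $G_1$-invariant, so $\|u_n - w_n'\| \to 0$. It is therefore enough to show that $(g-1)u_n \to 0$. This sequence is also asymptotically $G_1$-invariant. Given $\eps > 0$, let $E$ be an admissible set provided for it by $(*)$.

Since $\varphi \in C_c(G)$, there is an open neighborhood $O$ of $g$ in $G_2$ such that the function $\theta = \sup_{h \in O} |\tau_h \varphi - \tau_g \varphi|$ has $\|\theta\|_1 \le \eps$. Let $D \subset G_1$ be the compact set associated with $E$ and $O$, and put $K = (D^{-1} \cup \{e\}) \supp \varphi_1$.

For almost every $x$ the function $k \mapsto w_n(xk)$ is locally integrable, so that $u_n$ is defined by its integral formula on the whole orbit of $x$. For almost every $x \in E$ there is $(h_1,h_2) \in G_x \cap (D \times O)$. Then $xh_2 = xh_1^{-1}$, whence
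\[
|u_n(xg) - u_n(x)| \le |u_n(xg) - u_n(xh_2)| + |u_n(xh_1^{-1}) - u_n(x)|.
\]
The first term is at most $(\rho(\theta)|w_n|)(x)$. The function $\tau_{h_1^{-1}}\varphi_1 - \varphi_1$ has integral zero and is supported in $K$, so the second term satisfies
\begin{equation}
\label{eq:second}
|u_n(xh_1^{-1}) - u_n(x)| \le 2\|\varphi_1\|_\infty \int_K |w_n'(xk) - w_n'(x)| \dd k.
\end{equation}
Neither bound depends on $(h_1,h_2)$. Minkowski's inequality gives
\[
\|(g-1)u_n\|_E \le \eps + 2\|\varphi_1\|_\infty \int_K \|kw_n' - w_n'\| \dd k,
\]
and the integral tends to zero. Thus $\limsup_n \|(g-1)u_n\| \le 2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $\cH$ has no spectral gap. We will construct a non-zero continuous homomorphism $G_2 \to \R$.

Choose compact symmetric generating identity neighborhoods $S_i \subset G_i$ and symmetric densities $f_i$ on $G_i$, such that $f_1 > 0$ on $S_1^2$ and $\supp f_2 \subset S_2$. Let $\cH_n \subset \cH$ be the spectral subspace of $\rho(f_1)$ for the interval $[1-1/n,1]$. It is $G_2$-invariant. Every bounded sequence $w_n \in \cH_n$ is asymptotically $G_1$-invariant. Indeed,
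\[
\int_{G_1} f_1(k) \|kw_n - w_n\|^2 \dd k = 2\langle w_n - \rho(f_1)w_n, w_n\rangle \to 0,
\]
and averaging the inequality $\|hw_n - w_n\| \le \|hkw_n - w_n\| + \|kw_n - w_n\|$ over $k \in S_1$ gives uniform convergence for $h \in S_1$.

Let $\cH_n' \subset \cH_n$ be the spectral subspace of $\rho(f_2)|_{\cH_n}$ for $[1/2,1]$. It is non-zero because $\cH$ has no spectral gap. Since $\cH^{G_2} = 0$, the number
\[
\eps_n = \sup \{ \|(g-1)v\| : g \in S_2,\ v \in \cH_n',\ \|v\| \le 1 \}
\]
is positive. Pick $g_n \in S_2$ and unit vectors $v_n \in \cH_n'$ with $\|(g_n-1)v_n\| \ge \eps_n/2$. Define
\[
b_n(g) = (g-1)v_n/\eps_n \in \cH_n \qquad (g \in G_2).
\]
Then $b_n(gh) = b_n(g) + g\,b_n(h)$, and $\|b_n(g)\| \le j$ for $g \in S_2^j$.

The cocycles $b_n$ are equicontinuous. To see this, write $v_n = \rho(f_2)v_n'$ with $v_n' \in \cH_n'$ and $\|v_n'\| \le 2$. For $g \in S_2$ the function $\tau_g f_2 - f_2$ has integral zero and is supported in $S_2^2$, where $\|(k-1)v_n'\| \le 4\eps_n$. Hence
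\begin{equation}
\label{eq:equi}
\|b_n(g)\| = \frac{1}{\eps_n}\Big\| \int_{G_2} (\tau_g f_2 - f_2)(k)\,(k-1)v_n' \dd k \Big\| \le 4\|\tau_g f_2 - f_2\|_1 .
\end{equation}

Fix $h \in G_2$. By \eqref{eq:equi}, the vector $(k-1)b_n(h) = h\,b_n(h^{-1}kh) - b_n(k)$ tends to zero as $k \to e$ in $G_2$, uniformly in $n$. So $\sup_n \|\rho(\varphi_2)b_n(h) - b_n(h)\|$ is as small as we wish, for densities $\varphi_2$ supported near $e$. Lemma \ref{lem:transfer}, applied to $w_n = b_n(h)$, now shows that
\[
b_n(gh) - b_n(g) - b_n(h) = (g-1)b_n(h) \longrightarrow 0 \qquad (g,h \in G_2).
\]
Taking limits along a non-principal ultrafilter $\omega$, we obtain a homomorphism
\[
\beta : G_2 \to \R, \qquad \beta(g) = \lim_\omega \Real\langle b_n(g), b_n(g_n) \rangle,
\]
which is continuous by \eqref{eq:equi}. Let $g_\infty = \lim_\omega g_n \in S_2$. Again by \eqref{eq:equi}, the norms $\|b_n(g_n) - b_n(g_\infty)\| = \|b_n(g_\infty^{-1}g_n)\|$ tend to zero along $\omega$. Hence $\beta(g_\infty) \ge 1/4$, a contradiction.
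\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap intro}]
Let $O \subset G_2$ be open and non-empty. As $B$ ranges over the relatively compact open subsets of $G_1$, the Chabauty open sets $\{H : H \cap (B \times O) \ne \emptyset\}$ form a directed cover of the given compact set of subgroups. One of them therefore contains it. So $X$ itself is admissible and Theorem \ref{thm:gap} applies.
\end{proof}

\section{Irreducible lattices and escape of mass}
\label{sec:cusp}

From now on $\Gamma$ is an irreducible lattice in a standard semisimple group $G$. In this section we write $G = G_1 \times G_2$, where $G_1$ is a simple factor with Lie algebra $\mathfrak{g}_1$. The following proposition takes the place of Clozel's theorem.

\begin{prop}
\label{prop:tight}
Let $\Lambda \le \Gamma$ be any subgroup, $X = \Lambda \bs G$, and $\pi : X \to \Gamma \bs G$ the projection. If $w_n \in L^2(X)$ is asymptotically $G_1$-invariant and $\eps > 0$, then there is a compact set $C \subset \Gamma \bs G$ with $\limsup_n \|w_n\|_{X \setminus \pi^{-1}(C)} \le \eps$.
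\end{prop}

We need the following form of the Zassenhaus lemma.

\begin{lemma}
\label{lem:Zassenhaus}
There are open identity neighborhoods $\Omega_i \subset G_i$ such that, for every discrete subgroup $\Delta \le G$, the elements of $\Delta \cap (\Omega_1 \times \Omega_2)$ have a common non-zero fixed vector in $\mathfrak{g}_1$.
\end{lemma}

\begin{proof}
Write $G = G_\infty \times G_f$, separating the Archimedean factors from the others. Let $K_f \le G_f$ be a product of torsion-free compact open subgroups of the simple factors, on which the logarithm is defined and injective. Take $\Omega_1 \times \Omega_2 \subset \Omega_\infty \times K_f$, where $\Omega_\infty$ is a Zassenhaus neighborhood in $G_\infty$. The group $\Delta \cap (G_\infty \times K_f)$ projects injectively onto a discrete subgroup of $G_\infty$. So the group $N$ generated by $\Delta \cap (\Omega_1 \times \Omega_2)$ projects injectively into a connected nilpotent Lie subgroup of $G_\infty$.

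Let $N_1$ be the projection of $N$ to $G_1$, which we may assume is non-trivial. If $G_1$ is Archimedean then $N_1$ lies in a connected nilpotent Lie subgroup of $G_1$, and fixes the center of its Lie algebra. Otherwise $N_1$ is a nilpotent subgroup of $K_f$, and fixes $\log c$ for any non-trivial central element $c \in N_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Suppose not. Take an exhaustion $C_j$ of $\Gamma \bs G$ by compact sets, each in the interior of the next, and pass to a subsequence so that $\|w_j\|_{X \setminus \pi^{-1}(C_j)} > \eps$. For a non-principal ultrafilter $\omega$ and a Borel set $A \subset \Gamma \bs G$ put
\[
\sigma(A) = \lim_{j \to \infty}\ \lim_{n \to \omega} \|w_n\|^2_{\pi^{-1}(A \setminus C_j)}.
\]
Then $\sigma$ is a finite, non-zero, $G_1$-invariant finitely additive measure which vanishes on compact sets.

Let $\mathrm{Gr}$ be the compact space of all subspaces of $\mathfrak{g}_1$. For $y = \Gamma g$ write $G_y = g^{-1}\Gamma g$. For an open identity neighborhood $B \subset \Omega_1$, let $W_B(y) \in \mathrm{Gr}$ be the space of vectors fixed by all elements of $G_y \cap (B \times \Omega_2)$. The map $W_B$ is Borel. By Lemma \ref{lem:Zassenhaus} we have $W_B(y) \ne 0$. By the compactness criterion and (I1), we have $W_B(y) \ne \mathfrak{g}_1$ outside a compact set depending on $B$.

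The space $W_B(y)$ grows as $B$ shrinks. Therefore the bounded monotone net $d(B) = \int \dim W_B \dd\sigma$ converges, and for $B' \subset B$ we have
\[
\sigma(\{y : W_B(y) \ne W_{B'}(y)\}) \le d(B') - d(B).
\]
It follows that $\nu(\xi) = \lim_B \int \xi(W_B(y)) \dd\sigma(y)$ exists for all $\xi \in C(\mathrm{Gr})$. This defines a finite non-zero Radon measure $\nu$ on $\mathrm{Gr}$, giving no mass to the isolated points $0$ and $\mathfrak{g}_1$. It is $G_1$-invariant, because for $h \in G_1$ and small $B$
\[
W_B(yh) = \Ad(h)^{-1} W_{hBh^{-1}}(y).
\]

Take $s = \chi(t) \in G_1$ as in \S\ref{sec:prelim}. It acts diagonalizably on each exterior power of $\mathfrak{g}_1$, with eigenvalues that are powers of $t$. Hence for each $W \in \mathrm{Gr}$ the sequence $\Ad(s)^n W$ converges to a fixed point of $s$. As $\nu$ is $s$-invariant, $s$ fixes $\supp \nu$ pointwise. The pointwise stabilizer of $\supp\nu$ is normal in $G_1$, so it is all of $G_1$. Thus $\supp \nu$ consists of non-zero proper ideals of $\mathfrak{g}_1$, which is absurd.
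\end{proof}

\section{Density of confined subgroups}
\label{sec:density}

We come to the observation on which the proof rests.

\begin{lemma}[Density lemma]
\label{lem:density}
Let $H \le G$ be a closed subgroup containing a confined subgroup of $\Gamma$. If $\Gamma H$ is dense in $G$ then $H = G$.
\end{lemma}

\begin{proof}
Say that $H$ contains an $F$-confined subgroup. The finite union
\[
T = \bigcup_{f \in F} \{ g \in G : g^{-1} f g \in H \}
\]
is closed, contains $\Gamma$ and satisfies $TH = T$. Hence $T = G$, and one of the sets in the union has an interior point. So there are a conjugate $h$ of an element of $F$ and an open identity neighborhood $U \subset G$ such that $h_u = u^{-1}hu \in H$ for all $u \in U$.

Fix a simple factor $M$ with Lie algebra $\mathfrak{m}$. We must show that $M \le H$. The closed subgroup $H \cap M$ is a Lie subgroup of $M$ over $\R$ or $\Q_p$, by Cartan's theorem \cite[Part II, \S V.9]{Serre}. Let $\mathfrak{h}$ be its Lie algebra. For $u \in U \cap M$ and $Y \in \mathfrak{m}$, the curve
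\[
r \mapsto h_u^{-1}\, h_{u\exp(rY)} = h_u^{-1} \exp(-rY)\, h_u \exp(rY)
\]
lies in $H \cap M$ for small $r$. Its derivative at $0$ is $Y - \Ad(h_u^{-1})Y$. Therefore
\[
\Ad(u^{-1})\,\mathfrak{a} \subset \mathfrak{h} \quad \text{for all } u \in U \cap M, \qquad \text{where } \mathfrak{a} = (1 - \Ad(h^{-1}))\,\mathfrak{m}.
\]
Differentiating repeatedly in $u$ gives $\ad(Y_1) \cdots \ad(Y_j)\,\mathfrak{a} \subset \mathfrak{h}$ for all $Y_1,\dots,Y_j \in \mathfrak{m}$. So $\mathfrak{h}$ contains the ideal generated by $\mathfrak{a}$. By (I1) we have $\mathfrak{a} \ne 0$. Hence $\mathfrak{h} = \mathfrak{m}$, and $H \cap M$ is open in $M$. This finishes the proof if $M$ is Archimedean.

If $M$ is non-Archimedean, it suffices by Tits' theorem to show that $H \cap M$ is not compact. Take $Q$ and $s \in M$ as in \S\ref{sec:prelim}. For each $f \in F$ the set $\{g \in M : g^{-1}fg \in Q\}$ is Zariski closed in $M$. It is proper, by (I1) and the simplicity of $M$. Since $\mathbf{M}$ is connected, some $g \in M$ lies in none of these finitely many sets. As $gs^{-n} \in T$ for all $n$, there is $f \in F$ such that $x_n = s^n g^{-1} f g s^{-n} \in H$ for infinitely many $n \ge 0$. These elements tend to infinity and differ only in their $M$-components. So the quotients $x_n x_m^{-1}$ form an unbounded subset of $H \cap M$.
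\end{proof}

\begin{cor}
\label{cor:admissible}
Let $G = G_1 \times G_2$ with both factors non-trivial, and let $\Lambda \le \Gamma$ be confined. Then $\Lambda$ projects densely to each $G_i$. Moreover, for each compact set $C \subset \Gamma \bs G$, the preimage of $C$ in $\Lambda \bs G$ is admissible.
\end{cor}

\begin{proof}
For the first assertion apply Lemma \ref{lem:density} to $\overline{\Lambda G_1}$ and to $\overline{\Lambda G_2}$.

Say that $\Lambda$ is $F$-confined. The set $\mathcal{S}$ of all $F$-confined subgroups of $\Gamma$ is compact in $\{0,1\}^\Gamma$. Let $\widetilde{C} \subset G$ be a compact set projecting onto $C$. A point lying over $C$ has the form $\Lambda \gamma c$ with $\gamma \in \Gamma$ and $c \in \widetilde{C}$. Its stabilizer is $c^{-1}\Delta c$, where $\Delta = \gamma^{-1}\Lambda\gamma \in \mathcal{S}$.

Let $O \subset G_2$ be open and non-empty. By the first assertion, the open sets
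\[
\{ (\Delta,c) \in \mathcal{S} \times \widetilde{C} : \delta \in \Delta,\ c^{-1}\delta c \in G_1 \times O \}, \qquad \delta \in \Gamma,
\]
cover $\mathcal{S} \times \widetilde{C}$. Finitely many of them suffice, say those with $\delta \in \Sigma$. Take $D$ to be the projection of $\widetilde{C}^{-1}\Sigma\widetilde{C}$ to $G_1$.
\end{proof}

\section{Confined actions and invariant measures}
\label{sec:invariant}

In this section we assume that $\rank(G) \ge 2$. The amenability half of the proof is the following statement.

\begin{theorem}
\label{thm:invariant}
Let $\Gamma$ act from the left by homeomorphisms on a non-empty compact metrizable space $Y$. Suppose that there is a finite set $F \subset \Gamma \setminus \{e\}$ such that each point of $Y$ is fixed by some element of $F$. Then $Y$ carries a $\Gamma$-invariant probability measure.
\end{theorem}

\begin{proof}
Note that every stabilizer $\Gamma_y$ is $F$-confined. Form the suspension
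\[
Z = \Gamma \bs (Y \times G), \qquad \gamma(y,g) = (\gamma y, \gamma g),
\]
on which $G$ acts from the right. The stabilizer of $z = [y,g]$ is $G_z = g^{-1}\Gamma_y g$. The projection $Z \to \Gamma \bs G$ is proper, so the probability measures on $Z$ lying over the Haar probability measure form a non-empty compact convex $G$-space. The amenable group $P$ fixes one such measure $\lambda$.

We claim that $\lambda$ is $G$-invariant. This suffices, for then $\lambda$ lifts to a Radon measure on $Y \times G$ of the form $\nu \otimes \mathrm{d}g$, where $\nu$ is finite, non-zero and $\Gamma$-invariant. As $\rank(G) \ge 2$, the maximal parabolic subgroups containing $P$ generate $G$. Fix one of them, $Q = VL$, with $s$ and $\overline{V}$ as in \S\ref{sec:prelim}. Since $V \le P$, it is enough to prove that $\lambda$ is $L$-invariant.

Let $\psi \in C_c(Z)$ be real-valued. Define a bounded Borel function on all of $Z$ by
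\[
\psi^*(z) = \limsup_{N \to \infty} \frac{1}{N} \sum_{n=1}^{N} \psi(zs^n).
\]
For $\bar v \in \overline{V}$ we have $z\bar v s^n = zs^n(s^{-n}\bar v s^n)$, so $\psi^*(z\bar v) = \psi^*(z)$ for every $z$, by uniform continuity. For $l \in L$ the function $z \mapsto \psi^*(zl)$ is $s$-invariant. By Mautner's lemma for the representation of $P$ on $L^2(Z,\lambda)$, it is $V$-invariant as an element of that space. Consequently, for every $g = vl\bar v \in VL\overline{V}$,
\begin{equation}
\label{eq:Hopf}
\psi^*(zg) = \psi^*(zl) \qquad \text{for $\lambda$-almost every } z.
\end{equation}
As $s$ preserves $\lambda$, we may replace $z$ by $zs$ in \eqref{eq:Hopf}, and the right hand side does not change. Thus $\psi^*(zsg) = \psi^*(zg)$ for $\lambda$-almost every $z$.

For $z \in Z$ consider the function $\Phi_z(g) = \psi^*(zg)$ on $G$, and the closed subgroup
\[
H_z = \{ h \in G : \Phi_z(hg) = \Phi_z(g) \text{ for almost every } g \in G \}.
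\]
It obviously contains $G_z$. Since $VL\overline{V}$ is conull, the previous paragraph and Fubini's theorem show that $s \in H_z$ for $\lambda$-almost every $z$. Since $\lambda$ lies over the Haar measure, (I2) shows that $\Gamma g \langle s \rangle$ is dense for $\lambda$-almost every $z = [y,g]$. For a point with both properties, $H = gH_zg^{-1}$ contains the confined subgroup $\Gamma_y$, and $\Gamma H \supset \Gamma g\langle s\rangle g^{-1}$ is dense. Lemma \ref{lem:density} gives $H_z = G$.

So $\Phi_z$ is essentially constant for $\lambda$-almost every $z$. Therefore the function $g \mapsto \int \psi^*(zg) \dd\lambda(z)$ is essentially constant on $G$. At $g = vl\bar v$ its value is
\[
\int_Z \psi^*(zl) \dd\lambda(z) = \int_Z \psi(zl) \dd\lambda(z).
\]
Here we used \eqref{eq:Hopf}, and then Birkhoff's theorem for the function $z \mapsto \psi(zl)$, recalling that $l$ commutes with $s$. The right hand side is thus essentially constant in $l$. Being continuous, it is constant. Hence $\lambda$ is $L$-invariant.
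\end{proof}

\begin{cor}
\label{cor:coamenable}
If $\Lambda \le \Gamma$ is confined then the $G$-representation $L^2(\Lambda \bs G)$ has no spectral gap.
\end{cor}

\begin{proof}
Say that $\Lambda$ is $F$-confined. Let $\mathcal{A} \subset \ell^\infty(\Gamma/\Lambda)$ be a separable unital $\Gamma$-invariant $C^*$-subalgebra, with spectrum $Y$. The set of points of $Y$ fixed by some element of $F$ is closed and contains the dense image of $\Gamma/\Lambda$, so it equals $Y$. By Theorem \ref{thm:invariant} there is a $\Gamma$-invariant state on $\mathcal{A}$. Extend it to $\ell^\infty(\Gamma/\Lambda)$ and take a weak-$*$ cluster point as $\mathcal{A}$ increases. The result is a $\Gamma$-invariant mean on $\Gamma/\Lambda$.

The existence of such a mean is equivalent to $\ell^2(\Gamma/\Lambda)$ weakly containing the trivial representation \cite{Eymard}. Induction preserves weak containment \cite[Theorem F.3.5]{BHV}. So $L^2(\Lambda \bs G)$ weakly contains $L^2(\Gamma \bs G)$, which contains the constants.
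\end{proof}

\section{Confined subgroups have finite index}
\label{sec:proof}

It remains to put the two halves together.

\begin{theorem}
\label{thm:general}
Suppose that $\Gamma$ is an irreducible lattice in a standard semisimple group $G$ of rank at least two. Then all confined subgroups of $\Gamma$ have finite index. Every uniformly recurrent subgroup other than $\{\{e\}\}$ is the conjugacy class of a subgroup of finite index.
\end{theorem}

\begin{proof}
Let $\Lambda \le \Gamma$ be confined and put $X = \Lambda \bs G$. By Corollary \ref{cor:coamenable}, $L^2(X)$ has no spectral gap. We claim that it contains a non-zero constant function. This means that $X$ has finite measure, that is, $[\Gamma:\Lambda] < \infty$.

If $G$ is simple then the claim follows from property (T). Otherwise write $G = G_1 \times G_2$ with $G_1$ simple. The group $G_2$ is perfect, and condition $(*)$ holds by Proposition \ref{prop:tight} and Corollary \ref{cor:admissible}. By Theorem \ref{thm:gap} there must be a non-zero $G_2$-invariant function in $L^2(X)$. Its lift to $G$ is left invariant under $\Lambda G_2$, which is dense by Corollary \ref{cor:admissible}. So the function is constant, proving the claim.

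Finally, a uniformly recurrent subgroup other than $\{\{e\}\}$ is a compact invariant set of non-trivial subgroups. Hence some finite subset of $\Gamma \setminus \{e\}$ meets all of its members. They are thus confined, have finite index and have finitely many conjugates. By minimality they form a single conjugacy class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:URS}]
A connected center-free semisimple Lie group without compact factors is a standard semisimple group, so Theorem \ref{thm:general} applies. If compact factors are allowed, irreducibility means that $\Gamma M$ is dense for every non-compact simple factor $M$. Let $K$ be the product of the compact factors. The finite group $\Gamma \cap K$ is normalized by $\Gamma M$, so it is normal in $G$ and hence trivial. Therefore $\Gamma$ embeds as an irreducible lattice in $G/K$, and Theorem \ref{thm:general} applies again.
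\end{proof}

\end{document}
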